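# The Knightian Threshold for Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how accurately the players of an unrestricted combinatorial auction must know their own valuations for nearly maximum social welfare to be attainable in undominated strategies. With $m$ goods, the VCG mechanism is known to fail when the uncertainty is about a $2^{-m}$ fraction of the welfare at stake. We construct finite mechanisms that tolerate a fraction of order $1/m$, and prove that no finite mechanism tolerates more. In particular, for any fixed number of players who know each of their values within a factor $1-\gamma$, the best possible guarantee tends to the full welfare if and only if $\gamma m\to0$.

## 1 Introduction

Combinatorial auctions can be made nearly efficient for players who know their own valuations only approximately. This paper determines how good the approximation has to be.

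**Knightian Players.** We work in the model of Chiesa, Micali and Zhu [8], which builds on Bewley's theory of incomplete preferences [3]. A player knows only a set of candidates for his valuation. He discards a strategy only if some other strategy is at least as good for every candidate and every behavior of his opponents, and is sometimes better. A mechanism must perform well on all the strategies that remain.

For $m$ identical goods, [8] shows that dominant-strategy mechanisms are inadequate. It also shows that the Vickrey mechanism loses at most $2m\delta$ in undominated strategies when each marginal value is known within $\delta$.

**Distinct Goods.** The same authors found that this robustness disappears when the goods are distinct [5]. With two players who know the value of each bundle within $\delta$, the VCG mechanism may realize welfare $O(\delta)$ when about $2^m\delta$ is available. With 40 goods, an uncertainty of one part in $10^{12}$ of the welfare can thus destroy nearly all of it. If every mechanism required such precision, efficient combinatorial auctions would rest on an implausible degree of self-knowledge.

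**Findings.** The precision required is linear in $m$.

Theorem 1 concerns the VCG mechanism with two random perturbations. Suppose that values are at most $B$, and let $k=\min\{n,m\}$, where $n$ is the number of players. The mechanism loses a vanishing fraction of $kB$, the largest conceivable welfare, as soon as $kB\gg m\delta\log n$. A variant applies to any public decision with a status quo, and depends only logarithmically on the number of alternatives.

Theorem 2 removes the need to know the scale of the values or of the uncertainty. It gives a finite mechanism that guarantees a $1-\varepsilon$ fraction of the maximum social welfare, minus $\mathrm{poly}(n/\varepsilon)\cdot m\delta$.

Theorem 3 shows that the factor $m$ is necessary for all finite mechanisms, whatever their messages, prices and randomization. When $m\delta$ is much larger than the values of two players, no mechanism guarantees noticeably more than half of the maximum social welfare. On the instances concerned, giving everything to one of the two already achieves half.

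**In Sum.** For every fixed $n$, near-efficiency has a threshold at relative uncertainty $1/m$. We locate this threshold, but we do not determine the exact rate at which the loss vanishes below it.

**Related Work.** Chiesa, Micali and Zhu found optimal mechanisms for a single good under relative uncertainty [4], and proved robustness for single-parameter domains [7]. Their positive result for unrestricted combinatorial auctions assumes that the players minimize regret [6]. We assume only that dominated strategies are avoided. Our mechanisms are finite, so they do not exploit the infinite chains of dominance criticized by Jackson [11].

One of our perturbations is the exponential mechanism of McSherry and Talwar [14], which Huang and Kannan [10] made truthful. The other is a random price, as in Becker, DeGroot and Marschak [1]. Nissim, Smorodinsky and Tennenholtz [17], and Fiat, Karlin, Koutsoupias and Vidali [9], strengthen incentives by occasionally running a separate test of a player's report. We borrow this idea in Theorem 2 to elicit one number per player. A separate test of every bid would give each bundle a probability of only about $2^{-m}$, and the main point of Theorem 1 is to avoid this cost.

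Knightian uncertainty is related to interdependence of values, under which exact ex-post implementation is generically trivial for multidimensional signals [12]. Meyer-ter-Vehn and Morris [15] show that approximate implementation survives small perturbations of one-dimensional supermodular environments. Our attention to a player's largest bidding error is in the spirit of the contraction arguments of Bergemann and Morris [2]. Theorem 3 uses half-size bundles as in Nisan and Segal [16], and sums incentive constraints around a cycle as in Rochet [18].

## 2 Model

### 2.1 Notation for Combinatorial Auctions

There are $n\ge2$ players and $m$ distinct goods. An *allocation* is a tuple $A=(A_1,\dots,A_n)$ of disjoint subsets of $[m]$, and $\mathcal A$ is the set of allocations. At most $k=\min\{n,m\}$ players receive something.

A *valuation* is any function $\theta_i:2^{[m]}\to\mathbb R_{\ge0}$ with $\theta_i(\varnothing)=0$. A player who receives $A_i$ and pays $P_i$ has utility $\theta_i(A_i)-P_i$. Players are risk-neutral. We write
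$$\mathrm{SW}(\theta,A)=\sum_i\theta_i(A_i),\qquad \mathrm{MSW}(\theta)=\max_{A\in\mathcal A}\mathrm{SW}(\theta,A).$$

A mechanism $M$ maps each profile $s$ of pure strategies to a random allocation and random prices with finite expectations. It is *finite* if every player has finitely many pure strategies. Player $i$'s expected utility is $U_i(\theta_i,M(s))$.

### 2.2 Knightian Valuation Uncertainty

**Definition 2.1.** *The* candidate set *of player $i$ is a non-empty set $K_i$ of valuations that contains his true one. Let $K_i^\perp(S)$ and $K_i^\top(S)$ be the infimum and supremum of $\theta_i(S)$ over $\theta_i\in K_i$. We call $K_i$*

- $\delta$-approximate *if $K_i^\top(S)-K_i^\perp(S)\le\delta$ for all $S$;*
- $\gamma$-relative *if $K_i^\perp(S)\ge(1-\gamma)K_i^\top(S)$ for all $S$;*
- $B$-bounded *if $K_i^\top(S)\le B$ for all $S$.*

*A product $K=K_1\times\dots\times K_n$ has one of these properties if each factor does.*

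**Definition 2.2** ([8]). *A mixed strategy $\sigma_i$* dominates *a pure strategy $s_i$ relative to $K_i$ if*
$$U_i(\theta_i,M(\sigma_i,s_{-i}))\ge U_i(\theta_i,M(s_i,s_{-i}))$$
*for all $\theta_i\in K_i$ and all $s_{-i}$, with strict inequality for at least one pair $(\theta_i,s_{-i})$. The set of undominated pure strategies is $\mathsf{UD}_i(K_i)$, and $\mathsf{UD}(K)=\prod_i\mathsf{UD}_i(K_i)$.*

We measure performance by
$$\mathrm{Loss}(M,K)=\sup_{\theta\in K,\ s\in\mathsf{UD}(K)}\Big(\mathrm{MSW}(\theta)-\mathbb E\big[\mathrm{SW}(\theta,M(s))\big]\Big).$$

## 3 The First Theorem

Fix $B>0$ and $\eta\in(0,1/2]$, and set
$$\Lambda=m\ln(6n),\qquad \beta=\frac{\eta kB}{\Lambda},\qquad w(A)=\prod_{i:A_i\ne\varnothing}e^{-m/k}\,k^{-|A_i|}.$$

**Definition 3.1.** *In the* perturbed VCG mechanism $\mathsf{PVCG}_{B,\eta}$, *each player $i$ bids a valuation $v_i$ with values in $[0,B]$. The mechanism then proceeds as follows, with all draws independent.*

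1. *For each player $i$, it draws a* reserve $r_i$. *With probability $1-\eta$ the reserve is $0$, and otherwise it is uniform on $[0,B]$.*
2. *For each allocation $A$, it draws a Gumbel variable $G_A$ of mean $0$ and scale $1$, and defines the* boost
$$\xi(A)=\beta\big(G_A+\ln w(A)\big)-\sum_{i:A_i\ne\varnothing}r_i.$$
3. *It selects an allocation $A$ attaining $\Phi(v)=\max_{A}\{\mathrm{SW}(v,A)+\xi(A)\}$, and charges*
$$P_i=v_i(A_i)-\Phi(v)+\Phi(0,v_{-i}).$$

*If $B/h$ is a positive integer, the mechanism* with grid $h$ *allows only bids whose values are multiples of $h$. It is finite.*

For every outcome of the draws, this is a VCG mechanism with fixed boosts. Truthful bidding is therefore optimal for a player who knows his valuation, and $0\le P_i\le v_i(A_i)$.

> **Theorem 1.** *Let $M$ be $\mathsf{PVCG}_{B,\eta}$ with grid $h$. For all $\delta\ge0$ and all $B$-bounded, $\delta$-approximate $K$,*
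> $$\mathrm{Loss}(M,K)\le\frac32\,\eta kB+\frac{20\,(\delta+h)\,m\ln(6n)}{\eta^2}.$$
> *Consequently, for all $B,\delta>0$, some finite mechanism has loss at most*
> $$9\,\big(\delta m\ln(6n)\big)^{1/3}(kB)^{2/3}$$
> *on all such $K$.*

The proof is in Appendix A.

To see the idea, consider the bundle $S$ on which a player underbids the most, and let him raise that bid slightly. Whenever he now wins $S$ instead of nothing, he gains roughly the whole amount of his underbid. Whenever he wins $S$ instead of another bundle, he loses at most about $\delta$, because the other bundle was underbid by no more.

In the VCG mechanism, some opposing bids produce only exchanges of the second kind. The raise then need not dominate, and errors of size $\delta$ can accumulate along a chain of $2^m$ bundles. Our two perturbations ensure that, against *every* profile of opposing bids, a fraction of order at least $\eta^2k/\Lambda$ of the exchanges are of the first kind. Every large error is then dominated.

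**Example 3.2.** In the instance of [5] mentioned in the introduction, the values are $O(2^m\delta)$ and the maximum social welfare is $\Omega(2^m\delta)$. There the VCG mechanism may realize only a fraction $O(2^{-m})$ of the maximum. Theorem 1 guarantees a fraction $1-O\big((m/2^m)^{1/3}\big)$.

The argument extends beyond auctions. In a *public decision*, there are $d\ge2$ alternatives. One of them is a status quo that everyone values at $0$, and the players have arbitrary non-negative values for the others. The definitions of Section 2 apply with alternatives in place of bundles.

**Corollary 1.** *For every public decision and all $B,\delta>0$, some finite mechanism has loss at most $13\,n\,(\delta\ln d)^{1/3}B^{2/3}$ on all $B$-bounded, $\delta$-approximate $K$.*

**Remark 3.3.** The improvement just described is strict for every candidate valuation and every profile of opposing bids. A bid with a large error is therefore not a best response to any joint belief about the two. Hence the bounds above also hold in every Bayesian equilibrium with interdependent values, provided that each player's own signal confines his valuation to a $B$-bounded, $\delta$-approximate set. No common prior is needed.

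## 4 The Second Theorem

Theorem 1 is informative only when the designer's bound $B$ is not far above the actual values. Our second mechanism elicits the scale from the players. This requires care, because a player who changes the scale also changes the perturbations that he faces.

Fix $\varepsilon\in(0,1]$ and integer powers of two $u\le H$. One may take $u$ arbitrarily small and $H$ arbitrarily large; their purpose is to make the mechanism finite. Let $L$ be the least positive integer with $2^L\ge400\,n^2L/\varepsilon^2$, and set
$$\eta=2^{-L},\qquad \kappa=\frac{\eta^2k}{5\Lambda},\qquad Q=\Big\lceil\frac1{\eta\kappa}\Big\rceil .$$

**Definition 4.1.** *In the* self-scaling mechanism, *player $i$ reports*

- *a* cap $c_i\in\{u,2u,4u,\dots,H\}$,
- *a non-empty* favorite *bundle $f_i$, and*
- *a valuation $v_i$ with values in $\{0,c_i/Q,2c_i/Q,\dots,c_i\}$.*

*Let $c^*=\max_jc_j$ and $t_i=\max_{j\ne i}c_j$. Player $i$ is* active *if $c_i>\eta c^*$. His* thresholds *are the $2L$ numbers $2^{-L}t_i,\dots,2^{L-1}t_i$, and he* passes *a threshold $\tau$ if $c_i>\tau$.*

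*With probability $\varepsilon/2$, the mechanism runs a* test. *It picks a uniformly random player $i$ and a uniformly random threshold $\tau$ of $i$. If $i$ passes $\tau$, he receives $f_i$, at price $\tau/2$ if $\tau\ge u$ and for free otherwise. Nothing else is allocated or charged.*

*With the remaining probability, it runs the* main stage, *in which inactive players receive and pay nothing. A sole active player receives his favorite for free. If several players are active, they receive their bundles and prices from $\mathsf{PVCG}_{c^*,\eta}$, run with the inactive players' bids replaced by $0$.*

A player who reports cap $u$ and valuation $0$ never pays, so participation is safe.

> **Theorem 2.** *There is a constant $C(n,\varepsilon)=O\big((n/\varepsilon)^4\log^3(n/\varepsilon)\big)$, independent of $m$, $u$ and $H$, for which the self-scaling mechanism $M$ has the following property. For all $\delta\ge u$, all $H$-bounded, $\delta$-approximate $K$, all $\theta\in K$ and all $s\in\mathsf{UD}(K)$,*
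> $$\mathbb E\big[\mathrm{SW}(\theta,M(s))\big]\ge(1-\varepsilon)\,\mathrm{MSW}(\theta)-C(n,\varepsilon)\,m\delta .$$

The proof is in Appendix B. Like the Vickrey mechanism, this mechanism is not told $\delta$.

## 5 The Third Theorem

We now show that the dependence on $m$ cannot be improved, even by mechanisms that subsidize the players.

> **Theorem 3.** *Let $\nu\ge1$ be an integer with $2\nu\le n$ and $m'=\lfloor m/\nu\rfloor\ge10$, and let $0<\delta\le g\le B$. For every finite mechanism $M$, there exist a $B$-bounded, $\delta$-approximate $K$, a profile $\theta\in K$ and a profile $s\in\mathsf{UD}(K)$ such that $\mathrm{MSW}(\theta)=2\nu B$ and*
> $$\mathbb E\big[\mathrm{SW}(\theta,M(s))\big]\le\mathrm{MSW}(\theta)-\nu g\Big(1-\frac{4g}{\delta m'}\Big).$$
> *Moreover, $K$ is $(\delta/B)$-relative, and all its valuations are monotone, with values in $\{0,B-g\}\cup[B-\delta,B]$.*

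The proof is in Appendix C.

In that proof, two players can split their goods in $N=2^{\Theta(m')}$ ways. One player likes the splits numbered at most $a$, and the other likes those numbered at least $b$. To please both whenever $b\le a$, a mechanism must respond to their reports at each of about $\log N$ scales of the difference $a-b$. Uncertainty of size $\delta$ makes each scale cost an information rent of order $\delta$, while the total rent is at most $g$.

Theorems 1 and 3 locate the threshold for all $n$ and $m$ at once, up to a factor $\log n$.

**Corollary 2.** *Let $m\ge10$ and $0<\delta\le B$. Let $\mathrm{Loss}^*$ be the infimum, over finite mechanisms, of the worst loss on $B$-bounded, $\delta$-approximate $K$. Then*
$$\frac1{40}\min\Big\{1,\frac{m\delta}{kB}\Big\}\ \le\ \frac{\mathrm{Loss}^*}{kB}\ \le\ 9\Big(\frac{m\delta\ln(6n)}{kB}\Big)^{1/3}.$$

Theorems 2 and 3 locate it for relative uncertainty. Call a fraction *attainable* if, for every $H$, some finite mechanism guarantees that fraction of the maximum social welfare in undominated strategies, on all $\gamma$-relative $K$ with values in $\{0\}\cup[1,H]$. Let $\rho(n,m,\gamma)$ be the supremum of the attainable fractions.

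**Corollary 3.** *For $m\ge10$, $\gamma\in(0,1/2]$ and every $\varepsilon\in(0,1]$,*
$$1-\varepsilon-2C(n,\varepsilon)\,\gamma m\ \le\ \rho(n,m,\gamma)\ \le\ 1-\min\Big\{\frac14,\frac{\gamma m}{32}\Big\}.$$
*Thus, for fixed $n$, $\rho\to1$ if and only if $\gamma m\to0$. In addition, $\rho\le\frac12+\frac2{\gamma m}$.*

Both corollaries are proved in Appendix D.

We leave three questions open: the optimal exponent in Corollary 2, which lies between $1/3$ and $1$; the value of $\rho$ above the threshold when $n\ge3$; and whether deterministic mechanisms can reach the threshold.

# Appendix

## A Proof of Theorem 1 and Corollary 1

### A.1 Two Structural Lemmas

We use a framework that covers both statements. Let $\mathcal A$ be a finite set. Each $A\in\mathcal A$ gives each player $i$ a "bundle" $A_i$, and every bundle of $i$ occurs in some $A$. One bundle, $\varnothing$, always has value $0$.

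Fix $\beta>0$, $\eta\in(0,1/2]$, $R\ge2\beta$, positive weights $w(A)$, and a family $\mathcal F$ of subsets of $\mathcal A$. For each $F\in\mathcal F$, draw an independent reserve $r_F$ that is $0$ with probability $1-\eta$ and otherwise uniform on $[0,R]$. Put $r(A)=\sum_{F\ni A}r_F$, and run step 3 of Definition 3.1 with the boosts
$$\xi(A)=\beta\big(G_A+\ln w(A)\big)-r(A).$$

We need the standard logit formulas (see [13]). For real numbers $y_A$, the maximizer of $y_A+\beta G_A$ equals $A$ with probability proportional to $e^{y_A/\beta}$, and the expected maximum is $\beta\ln\sum_Ae^{y_A/\beta}$. So, given the reserves, $A$ is selected with probability $z(A)/Z$ and the expectation of $\Phi(v)$ is $\beta\ln Z$, where
$$z(A)=w(A)\,e^{(\mathrm{SW}(v,A)-r(A))/\beta},\qquad Z=\sum_Az(A).$$

We make two assumptions.

- **(H1)** $\ln\sum_Aw(A)-\min_A\ln w(A)\le\Lambda$, and each $A$ belongs to at most $\ell$ members of $\mathcal F$.
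- **(H2)** For each player $i$, some $F\in\mathcal F$ contains every $A$ with $A_i\ne\varnothing$ and has the following property. When $r_F=0$,
$$\sum_{A\in F}z(A)\le e^{R/\beta}\sum_{A\notin F}z(A)$$
for all bids with values in $[0,B]$ and all values of the other reserves.

Define
$$\Psi(v)=\mathbb E[\Phi(v)],\qquad \psi_0=\beta\ln\sum_Aw(A),\qquad D=\beta\Lambda+\frac{\ell\eta R}2,\qquad \kappa=\frac{\eta\beta}{5R}.$$
Note that $\kappa<1/2$.

**Lemma A.1.** *For every valuation profile $v$, whether or not it is bounded by $B$, the selected allocation $A$ satisfies*
$$\mathrm{MSW}(v)-D\ \le\ \Psi(v)-\psi_0\ \le\ \mathbb E[\mathrm{SW}(v,A)]\ \le\ \mathrm{MSW}(v).$$

*Proof.* Let $A^*$ maximize $\mathrm{SW}(v,\cdot)$. Then
$$\Psi(v)\ge\mathrm{MSW}(v)+\mathbb E[\xi(A^*)]\ge\mathrm{MSW}(v)+\beta\ln w(A^*)-\ell\eta R/2,$$
and (H1) gives the first inequality. For the second, take expectations in
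$$\Phi(v)\le\mathrm{SW}(v,A)+\max_{A'}\beta\big(G_{A'}+\ln w(A')\big).$$
The third is immediate. □

**Lemma A.2.** *Let $K_i$ be $B$-bounded and $\delta$-approximate, let $h>0$, and let $v_i$ be a bid with values in $[0,B]$. Suppose that*
$$|\theta_i(T)-v_i(T)|>2(\delta+h)/\kappa$$
*for some $\theta_i\in K_i$ and some bundle $T$. Then there is a bundle $S\ne\varnothing$ such that $v_i(S)$ is at distance more than $h$ from $[K_i^\perp(S),K_i^\top(S)]$, and moving $v_i(S)$ by $h$ toward this interval strictly increases $i$'s expected utility. This holds for every valuation in $K_i$ and all opposing bids with values in $[0,B]$. The choice of $S$ depends on the mechanism only through $\kappa$.*

*Proof.* Suppose first that $\theta_i(T)-v_i(T)>2(\delta+h)/\kappa$. Choose $S$ to maximize $K_i^\perp(S)-v_i(S)$, and call the maximum $\Gamma$. Then
$$\Gamma>2(\delta+h)/\kappa-\delta\ge(\delta+h)/\kappa+h.$$
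In particular, $S\ne\varnothing$ and $v_i(S)+h<K_i^\perp(S)$.

Now fix an arbitrary $\theta_i\in K_i$ and arbitrary opposing bids. Raise $v_i(S)$ continuously by $h$. At any point of this path, write $e_T=\theta_i(T)-v_i(T)$ for each bundle $T$. We have $e_S\ge\Gamma-h$ and $e_T\le\Gamma+\delta$, so
$$e_S>(\delta+h)/\kappa,\qquad e_S-e_T\ge-(\delta+h)\ \text{ for all }T,\qquad e_\varnothing=0. \tag{A.1}$$

*The derivative given the reserves.* Let $x_T$ be the probability that $A_i=T$ given the reserves. By the price formula, $i$'s conditional expected utility is
$$U=\sum_Tx_Te_T+\beta\ln Z-(\text{a term independent of }v_i).$$
The logit formulas give
$$\frac{\partial x_T}{\partial v_i(S)}=\frac{x_S}{\beta}\big(\mathbf 1_{T=S}-x_T\big),\qquad \frac{\partial(\beta\ln Z)}{\partial v_i(S)}=x_S.$$
Since $\partial e_S/\partial v_i(S)=-1$, we obtain from (A.1) that
$$\frac{\partial U}{\partial v_i(S)}=\frac{x_S}\beta\sum_Tx_T(e_S-e_T)\ge\frac{x_S}\beta\big(x_\varnothing\,e_S-(\delta+h)\big). \tag{A.2}$$

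*Averaging over one reserve.* Take $F$ from (H2) and fix all reserves except $r_F$. We claim that
$$\mathbb E_{r_F}[x_Sx_\varnothing]\ge\kappa\,\mathbb E_{r_F}[x_S]. \tag{A.3}$$
Let $q$ be the probability that $A\in F$ given the reserves. Every allocation outside $F$ gives $i$ nothing, so $x_\varnothing\ge1-q$. The reserve $r_F$ multiplies $z(A)$ by the same factor for all $A\in F$. Hence $x_S=\alpha q$ for some $\alpha>0$ independent of $r_F$, and it suffices to show that $\mathbb E[q(1-q)]\ge\kappa\,\mathbb E[q]$.

Let $\varphi(t)=1/(1+e^{-t})$. Then $q=\varphi((y-r_F)/\beta)$ for some $y$ independent of $r_F$, and (H2) says that $y\le R$. If $y\le0$, then $1-q\ge1/2$ always, and we are done. If $0<y\le R$, the identity $\varphi'=\varphi(1-\varphi)$ gives
$$\mathbb E[q(1-q)]\ge\frac\eta R\int_0^R\varphi'\Big(\frac{y-r}\beta\Big)\,dr=\frac{\eta\beta}R\Big(\varphi\Big(\frac y\beta\Big)-\varphi\Big(\frac{y-R}\beta\Big)\Big).$$
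The interval $[(y-R)/\beta,\,y/\beta]$ contains $0$ and has length at least $2$, so it contains $[0,1]$ or $[-1,0]$. The last factor is therefore at least $\varphi(1)-1/2>1/5$. Thus $\mathbb E[q(1-q)]\ge\kappa\ge\kappa\,\mathbb E[q]$, which proves (A.3).

By (A.1)–(A.3), the derivative of $i$'s expected utility is at least
$$\frac{\mathbb E[x_S]}\beta\big(\kappa e_S-(\delta+h)\big)>0$$
along the whole path. Differentiation under the expectation is justified because the derivative in (A.2) is bounded.

If instead $v_i(T)-\theta_i(T)>2(\delta+h)/\kappa$, choose $S$ to maximize $v_i(S)-K_i^\top(S)$ and lower $v_i(S)$. With $e_T$ redefined as $v_i(T)-\theta_i(T)$, (A.1) holds again, and (A.2) holds for $-\partial U/\partial v_i(S)$. The rest of the argument is unchanged. □

### A.2 Deducing Theorem 1 and Corollary 1

With grid $h$, the modified bid of Lemma A.2 is a legal strategy. So every undominated bid is within $2(\delta+h)/\kappa$ of every candidate valuation, on every bundle.

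Suppose that at most $k'$ players receive a non-empty bundle in any allocation. Then $|\mathrm{SW}(\theta,A)-\mathrm{SW}(v,A)|\le2k'(\delta+h)/\kappa$ for all $A$, all $\theta\in K$ and all $v\in\mathsf{UD}(K)$. By Lemma A.1,
$$\mathrm{Loss}(M,K)\le D+\frac{4k'(\delta+h)}\kappa. \tag{A.4}$$

*Proof of Theorem 1.* Here $\mathcal F$ consists of the sets $F_i=\{A:A_i\ne\varnothing\}$, and $R=B$ and $\ell=k'=k$. We have $R\ge2\beta$ because $k\le\Lambda$.

For (H1), note that $-\ln w(A)\le m+m\ln k$. Each good is either unallocated or given to one of $n$ players, so $\sum_Aw(A)\le(1+n/k)^m$. The quantity in (H1) is thus at most $m(1+\ln(k+n))\le\Lambda$.

For (H2), let $r_i=0$. If $A\in F_i$ and $A'$ is obtained from $A$ by emptying $i$'s bundle, then
$$z(A)\le z(A')\,e^{B/\beta}\,e^{-m/k}k^{-|A_i|}.$$
The pair $(A',A_i)$ determines $A$, and
$$\sum_{S\ne\varnothing}e^{-m/k}k^{-|S|}\le e^{-m/k}(1+1/k)^m\le1.$$
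Summing over $A\in F_i$ proves (H2).

The parameters are
$$D=\tfrac32\,\eta kB,\qquad \kappa=\frac{\eta^2k}{5\Lambda}, \tag{A.5}$$
so (A.4) is the first bound of the theorem.

For the second bound, take $h\le\delta$ and $\eta=4(\delta\Lambda/(kB))^{1/3}$. If $\eta\le1/2$, the loss is at most $(6+2.5)(\delta\Lambda)^{1/3}(kB)^{2/3}$. Otherwise the claimed bound exceeds $kB$ and holds for every mechanism. ∎

*Proof of Corollary 1.* Let $\mathcal A$ be the set of alternatives, let $A_i=A$, and let $\varnothing$ be the status quo. Take
$$w\equiv1,\qquad \mathcal F=\{\mathcal A\setminus\{\varnothing\}\},\qquad \Lambda=\ln d,\qquad \beta=\frac{\eta nB}{\Lambda},\qquad R=2nB.$$
Then $R\ge2\beta$ because $\eta<\ln2$, and (H1) holds with $\ell=1$. Assumption (H2) holds because $z(\varnothing)=1$ and $d\,e^{nB/\beta}=e^{(1+\eta)nB/\beta}\le e^{R/\beta}$.

Now $D=2\eta nB$, $\kappa=\eta^2/(10\Lambda)$ and $k'=n$. For $h\le\delta$, (A.4) bounds the loss by $2\eta nB+80n\delta\Lambda/\eta^2$. Taking $\eta=4(\delta\Lambda/B)^{1/3}$ gives the claim. If this $\eta$ exceeds $1/2$, the claimed bound exceeds $nB$ and is trivial. ∎

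## B Proof of Theorem 2

Let $p=\varepsilon/(4nL)$ be the probability that a given threshold of a given player is tested. The choice of $L$ gives
$$\eta k\le\varepsilon p/100. \tag{B.1}$$

A player is inactive exactly when he passes none of his thresholds. He is the sole active player exactly when he passes all of them. His thresholds are consecutive powers of two and do not depend on his own report. This yields the following observation.

**(O)** Consider two reports of a player that have the same favorite and have caps $c<c'$. If no threshold lies in $[c,c')$, then he passes either none of his thresholds under both reports, or all of them under both. In each case the two reports give him the same utility.

### B.1 Undominated Reports

Fix a player $i$ and a report $(c,f,v_i)\in\mathsf{UD}_i(K_i)$, and let $\mu=\max_SK_i^\top(S)$. Prices are non-negative, so his utility in the main stage never exceeds $\mu$.

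**Claim B.1.** *$\theta_i(f)\ge\mu-2\delta$ for all $\theta_i\in K_i$.*

*Proof.* Otherwise $K_i^\top(f)<\mu-\delta$. A bundle $f'$ with $K_i^\top(f')=\mu$ is then worth strictly more than $f$ under every candidate. Replacing $f$ by $f'$ never hurts. It helps when $t_i=c$, because he then passes some threshold. □

**Claim B.2.** *$c\le\max\{u,\,8\mu/p\}$.*

*Proof.* Suppose not, and consider the report $(c/2,f,0)$. If $c/2$ is not a threshold, his utility is unchanged by (O).

Suppose that $c/2$ is a threshold, as happens when $t_i=c$. The new report avoids buying $f$ at price $c/4$ with probability $p$, which gains at least $p(c/4-\mu)>\mu$. It loses at most $\mu$ in the main stage, where a zero bid has non-negative utility. So the new report dominates the old one, a contradiction. □

**Claim B.3.** *If $\mu>16\delta/p$, then $c\ge\mu$.*

*Proof.* Suppose that $c<\mu$. Let $c'$ be the least legal cap with $c'\ge\mu$. It exists because $\mu\le H$, and it satisfies $c'<2\mu$. Let $v_i'$ be $K_i^\perp$ rounded down to multiples of $c'/Q$. For every $\theta_i\in K_i$,
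$$\theta_i-\delta'\le v_i'\le\theta_i,\qquad\text{where }\delta'=\delta+2\eta\mu.$$
We show that $(c',f,v_i')$ dominates $(c,f,v_i)$.

Fix $\theta_i\in K_i$ and the opposing reports. By (O), we may assume that some threshold lies in $[c,c')$, as happens when $t_i=c'$. Every such threshold is at most $c'/2<\mu$. By Claim B.1, the new report gains at least $p(\mu/2-2\delta)$ in the tests.

Player $i$ is active under the new report, and is not the sole active player under the old one. We bound his loss in the main stage in three cases.

1. *He is the sole active player under the new report.* He loses at most $\mu-\theta_i(f)\le2\delta$.

2. *Case 1 fails, and he is inactive under the old report.* He loses nothing, because he now pays at most $v_i'(A_i)\le\theta_i(A_i)$.

3. *He takes part in $\mathsf{PVCG}$ under both reports.* The two scales are $B_0=\max\{c,t_i\}$ and $B_1=\max\{c',t_i\}$.

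   For $B\in\{B_0,B_1\}$, let $\Psi_B$ be the function $\Psi$ of $\mathsf{PVCG}_{B,\eta}$. Let $v_{-i}^B$ be the opposing bids, with those of cap at most $\eta B$ replaced by $0$. Define
   $$V_B=\Psi_B(\theta_i,v^B_{-i})-\Psi_B(0,v^B_{-i}),\qquad V=\mathrm{MSW}(\theta_i,v_{-i})-\mathrm{MSW}(0,v_{-i}).$$
   Here $V_B$ is the utility that bidding $\theta_i$ would give at scale $B$, so no bid gives more. The bid $v_i'$ gives at least $\Psi_B(v_i',v^B_{-i})-\Psi_B(0,v^B_{-i})\ge V_B-\delta'$.

   By Lemma A.1 and (A.5), $\Psi_B-\mathrm{MSW}$ takes values in an interval of length $\frac32\eta kB$. Replacing $v_{-i}$ by $v^B_{-i}$ lowers each maximum social welfare by an amount in $[0,\eta kB]$. Hence $|V_B-V|\le\frac52\eta kB$.

   Either $B_0=B_1$, or both are at most $c'$. So he loses at most $\delta'+5\eta kc'\le\delta+12\eta k\mu$.

By (B.1), $12\eta k\le p/4$. In all cases, his net gain is therefore at least
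$$p(\mu/2-2\delta)-2\delta-p\mu/4\ \ge\ p\mu/4-4\delta\ >\ 0.$$
This contradicts the assumption that the old report is undominated. □

**Claim B.4.** *If $c\ge\mu$, then $|\theta_i(S)-v_i(S)|\le2\delta/\kappa+2\eta c$ for all $\theta_i\in K_i$ and all $S$.*

*Proof.* Otherwise Lemma A.2 applies with $h=c/Q\le\eta\kappa c$, at every scale $B\ge c$. By (A.5), $\kappa$ does not depend on $B$, so one legal modification of $v_i$ is a strict improvement at all these scales. It thus helps whenever $i$ takes part in $\mathsf{PVCG}$, as he does when $t_i=c$. It has no effect otherwise. □

### B.2 Social Welfare

Fix $\theta\in K$ and an undominated profile. Let $W=\mathrm{MSW}(\theta)$, and write $\mu_j$ for the quantity $\mu$ of player $j$. We have $\mu_j\le W+\delta$ and $u\le\delta$, so Claim B.2 gives $c^*\le8(W+\delta)/p$.

Let $\bar v_j=v_j$ for active players and $\bar v_j=0$ for the others. Put
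$$\Delta=16\delta/p+2\delta/\kappa+2\eta c^*.$$
Then $|\theta_j(S)-\bar v_j(S)|\le\Delta$ for all $j$ and $S$:

- If $c_j<\mu_j$, both values lie in $[0,\mu_j]$, and $\mu_j\le16\delta/p$ by Claim B.3.
- If $c_j\ge\mu_j$ and $j$ is inactive, then $\theta_j(S)\le c_j\le\eta c^*$.
- If $c_j\ge\mu_j$ and $j$ is active, Claim B.4 applies.

If several players are active, Lemma A.1 shows that the main stage has expected welfare at least $W-2k\Delta-\frac32\eta kc^*$. If only $i$ is active, then $W\le\mu_i+k\Delta$, and the welfare is at least $\mu_i-2\delta$ by Claim B.1. In both cases it is at least $W-3k\Delta$.

Tests have non-negative welfare, so the expected welfare of the mechanism is at least $(1-\varepsilon/2)W-3k\Delta$. By (B.1),
$$3k\Delta\le\frac{48k\delta}p+\frac{30\Lambda\delta}{\eta^2}+\frac{48\eta k}p(W+\delta)\le\frac\varepsilon2W+\frac{31\Lambda\delta}{\eta^2}.$$
The theorem follows with $C(n,\varepsilon)=31\cdot4^L\ln(6n)$, because the minimality of $L$ gives $2^L=O\big((n/\varepsilon)^2\log(n/\varepsilon)\big)$. ∎

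## C Proof of Theorem 3

We first record a standard property of finite mechanisms (compare [8, Appendix F]).

**Fact C.1.** *In a finite mechanism, for every $K_i$ and every mixed strategy $\sigma_i$, some mixture of strategies in $\mathsf{UD}_i(K_i)$ is at least as good as $\sigma_i$ for all $\theta_i\in K_i$ and all $s_{-i}$. In particular, $\mathsf{UD}_i(K_i)\ne\varnothing$.*

*Proof.* Choose a finite set $K^0\subseteq K_i$ with the same affine hull as $K_i$. The mixed strategies that are everywhere at least as good as $\sigma_i$ form a non-empty compact set. Pick one that maximizes the sum of utilities over all $\theta_i\in K^0$ and all $s_{-i}$.

Suppose that its support contains a dominated strategy, and replace that strategy by one that dominates it. For each $s_{-i}$, the gain is an affine function of $\theta_i$ that is non-negative on $K_i$. For some $s_{-i}$ it does not vanish on $K_i$, so it is positive somewhere on $K^0$. This contradicts maximality. □

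### C.1 The Instances

Form $\nu$ disjoint pairs of players, and give each pair its own block of $m'$ goods. Every remaining player has candidate set $\{0\}$ and plays a fixed undominated strategy.

A paired player's value for a bundle depends only on its *trace*, that is, its intersection with his block. Within a block, list the subsets of size $\lfloor m'/2\rfloor$ as $S_1,\dots,S_N$. Let $\bar S_j$ be the complement of $S_j$ in the block.

The first player of a pair has a type $a\in[N]$. His candidate set $K^a$ consists of all valuations that give a trace $T$

- value $0$, if $T=\varnothing$;
- value $B$, if $|T|>\lfloor m'/2\rfloor$;
- any value in $[B-\delta,B]$, if $T=S_j$ with $j\le a$;
- value $B-g$, otherwise.

The second player has a type $b\in[N]$. His candidate set is defined in the same way, with $\lceil m'/2\rceil$ in the second line and "$T=\bar S_j$ with $j\ge b$" in the third. These sets have all the properties stated in the theorem.

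We evaluate welfare at each player's largest candidate valuation. If $b\le a$, the pair can obtain $2B$. Say that the pair *succeeds* if its traces are $(S_j,\bar S_j)$ for some $j$ with $b\le j\le a$. Counting goods shows that this is the only way for both players to have value $B$. A pair that does not succeed thus obtains at most $2B-g$.

Let $\pi$ be the distribution on $\{(a,b):1\le b\le a\le N\}$ given by
$$\pi(a,b)=\frac1{N\lambda\,(a-b+1)},\qquad \lambda=\frac1N\sum_{r=1}^N\frac{N-r+1}r.$$
We have
$$\lambda\ge\sum_{r=1}^N\frac1r-1\ge\ln N-\frac12\ge\frac{m'}2. \tag{C.1}$$
For the last step, $N=252$ when $m'=10$, and each further good multiplies $N$ by at least $11/6>\sqrt e$.

### C.2 An Auxiliary Game

For $b\le j\le a$, define
$$\omega(a,b,j)=\frac{\mathbf 1[a-j\le j-b]}{a-b+1},\qquad \omega'(a,b,j)=\frac{\mathbf 1[j-b\le a-j]}{a-b+1},$$
and let both be $0$ for all other triples.

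For fixed $b\le j$, at most $j-b+1$ values of $a$ have $\omega(a,b,j)\ne0$, and each contributes at most $1/(j-b+1)$. The same reasoning applies to $\omega'$. Hence
$$\sum_a\omega(a,b,j)\le1,\qquad \sum_b\omega'(a,b,j)\le1. \tag{C.2}$$

For all $a,b\in[N]$, (C.2) allows us to define a candidate $\theta^{a,b}\in K^a$ by
$$\theta^{a,b}(S_j)=B-\delta+\delta\sum_{a'<a}\omega(a',b,j)\qquad(j\le a).$$
Similarly, define a candidate for the second player of type $b$ by
$$\tilde\theta^{a,b}(\bar S_j)=B-\delta+\delta\sum_{b'>b}\omega'(a,b',j)\qquad(j\ge b).$$

Consider a finite game with one agent for each type of each paired player. An agent's actions are the undominated strategies of his candidate set. His payoff is his expected utility in $M$ when types are drawn as follows and the corresponding agents play.

- For a first player of type $a$, the partner's type $b$ is uniform on $[N]$, and utility is evaluated at $\theta^{a,b}$.
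- For a second player of type $b$, the partner's type $a$ is uniform on $[N]$, and utility is evaluated at $\tilde\theta^{a,b}$.
- In both cases, the types of each other pair are drawn independently from $\pi$.

By Nash's theorem, this game has a mixed equilibrium. Fix one. The game serves only to select undominated strategies; we do not assume that the actual players hold these beliefs.

**Claim C.2.** *Suppose that the types of all pairs are drawn independently from $\pi$ and the equilibrium is played. Then each pair succeeds with probability at most $4g/(\delta m')$.*

*Proof.* Fix a pair. Give it types $(a,b)\in[N]^2$, and draw the other pairs' types from $\pi$. Let $x_j(a,b)$ be the probability that its first player has trace $S_j$, and let $y_j(a,b)$ be the probability that its second player has trace $\bar S_j$.

Let $U_a$ be the equilibrium payoff of the first player of type $a$. By Fact C.1, no agent gains from any strategy of $M$, even one outside his action set. In particular, type $a'$ does not gain by copying type $a$. Both types face the same joint distribution of $b$ and the opposing strategies. Hence
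$$U_{a'}-U_a\ge\mathbb E\big[\theta^{a',b}(T)-\theta^{a,b}(T)\big], \tag{C.3}$$
where $b$ is uniform and $T$ is the trace obtained by type $a$.

Let $a<N$. The difference $\theta^{a+1,b}-\theta^{a,b}$ equals $\delta\omega(a,b,j)$ on $S_j$ for $j\le a$. It equals $g-\delta\ge0$ on $S_{a+1}$, and it vanishes on all other traces. So (C.3) gives
$$U_{a+1}-U_a\ge\frac\delta N\sum_{b,j}\omega(a,b,j)\,x_j(a,b).$$

To close the cycle, note that $\theta^{1,b}(S_j)\ge B-g$, and that $\theta^{N,b}(S_j)+\delta\omega(N,b,j)\le B$ by (C.2). The two valuations agree on all traces other than $S_1,\dots,S_N$. So (C.3) gives
$$U_1-U_N\ge\frac\delta N\sum_{b,j}\omega(N,b,j)\,x_j(N,b)-g.$$

Adding these $N$ inequalities yields the first bound below. The second follows by the same argument for the second player, with his types taken in the order $N,N-1,\dots,1$.
$$\sum_{a,b,j}\omega(a,b,j)\,x_j(a,b)\le\frac{gN}\delta,\qquad \sum_{a,b,j}\omega'(a,b,j)\,y_j(a,b)\le\frac{gN}\delta.$$

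Whenever $b\le j\le a$, we have $\omega+\omega'\ge1/(a-b+1)$. The probability of success is therefore at most
$$\frac1{N\lambda}\sum_{b\le j\le a}\frac{\min\{x_j(a,b),\,y_j(a,b)\}}{a-b+1}\le\frac1{N\lambda}\cdot\frac{2gN}\delta\le\frac{4g}{\delta m'},$$
where the last step uses (C.1). □

### C.3 Deducing Theorem 3

Under the distribution of Claim C.2, the maximum social welfare is always $2\nu B$. The expected realized welfare is at most
$$\nu\Big(2B-g+g\cdot\frac{4g}{\delta m'}\Big).$$
Some profile of types and some profile of pure strategies in the support of this distribution do no better. Those strategies are undominated by construction. ∎

## D Proof of Corollaries 2 and 3

*Proof of Corollary 2.* The upper bound is Theorem 1. For the lower bound, apply Theorem 3 with
$$\nu=\min\{\lfloor n/2\rfloor,\lfloor m/10\rfloor\},\qquad g=\min\{B,\,\delta m'/8\}.$$
Then $g\ge\delta$, $\nu\ge k/20$ and $\nu m'\ge m/2$. The loss is at least $\nu g/2\ge\min\{kB/40,\ m\delta/32\}$. ∎

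*Proof of Corollary 3.* For the lower bound, use Theorem 2 with $u\le\gamma$ and with $H$ rounded up to a power of two. Let $K$ be $\gamma$-relative and let $\theta\in K$. We may assume that $\mathrm{MSW}(\theta)>0$, so that $\mathrm{MSW}(\theta)\ge1$. For all $i$ and $S$,
$$K_i^\top(S)-K_i^\perp(S)\le\frac{\gamma\,\theta_i(S)}{1-\gamma}\le2\gamma\,\mathrm{MSW}(\theta).$$
Theorem 2 thus applies with $\delta=2\gamma\,\mathrm{MSW}(\theta)\ge u$.

For the upper bounds, apply Theorem 3 with $\nu=1$ and $\delta=\gamma B$. Choose $B$ large enough that all non-zero candidate values are at least $1$. Taking $g=B\min\{1,\gamma m/8\}$ gives a loss of at least $g/2$ out of $2B$, which is the first upper bound. Taking $g=B$ gives welfare at most $B+4B/(\gamma m)$, which is the second. ∎
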